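\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\mct}{\mathcal T}
\newcommand{\mce}{\mathcal E}
\newcommand{\mcr}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\cl}{cl}

\title{On the second coefficient of Toeplitz kernels on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Hsiao and Shabtai for the second coefficient of the kernel of a Toeplitz operator, of any real order, on a compact embeddable strictly pseudoconvex CR manifold. A division of Taylor series replaces the composition of Fourier integral operators, and no normal coordinates are needed. The same division yields the curvature term, so the theorem of Hsiao and Shen on the Szeg\H{o} kernel is proved along the way.
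\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,T^{1,0}X)$ be a strictly pseudoconvex CR manifold of dimension $2n+1\ge3$ which is compact, orientable and embeddable. Fix a contact form $\omega_0$ that annihilates $T^{1,0}X$ and has positive Levi form $\frac i2d\omega_0(u,\bar v)$. Its Reeb field $\mct$ is normalized by $\omega_0(\mct)=-1$. The Levi form extends to the \textit{Levi metric}, for which $T^{1,0}X$, $T^{0,1}X$ and the unit vector $\mct$ are orthogonal. This metric determines a volume form $dv_X$, the \textit{Kohn Laplacian} $\square_b=\bar\partial_b^*\bar\partial_b$, and the orthogonal \textit{Szeg\H{o} projection} $\Pi:L^2(X)\to\ker\bar\partial_b$. We are concerned with the kernel of the \textit{Toeplitz operator}
$$T_E=\Pi E\Pi,$$
where $E\in L^m_{\cl}(X)$ is a classical pseudodifferential operator of order $m\in\RR$.

The starting point is the theorem of Boutet de Monvel and Sj\"ostrand, which we use in the same form as \cite[Theorem 1.1]{hsiao_shabtai}. We write $\equiv$ for equality modulo smooth functions, and $S^\mu_{\cl}$ for the space of classical symbols $c(x,y,t)\sim\sum_{r\ge0}c_r(x,y)t^{\mu-r}$. A function of $(x,y)$ is \textit{flat} if it vanishes to infinite order on the diagonal.

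\begin{theorem}[\cite{bdms}]\label{bdms_thm}
On a coordinate patch $D\subset X$ one has
$$\Pi(x,y)\equiv\int_0^\infty e^{it\phi(x,y)}a(x,y,t)\,dt,\qquad a\in S^n_{\cl},\qquad a_0(x,x)=\alpha:=\frac1{2\pi^{n+1}},$$
with a phase $\phi\in C^\infty(D\times D)$ such that $\bar\partial_{b,x}\phi$ and $\partial_{b,y}\phi$ are flat and
\begin{equation}\label{phase}
\begin{gathered}
\im\phi\ge0,\qquad \phi(x,y)=0\iff x=y,\\
d_x\phi(x,x)=-d_y\phi(x,x)=-\omega_0(x).
\end{gathered}
\end{equation}
\end{theorem}

Hsiao and Shen \cite{hsiao_shen} showed that for a suitably normalized phase and symbol, $a_1(x,x)=R(x)/(4\pi^{n+1})$, where $R$ is the Tanaka--Webster scalar curvature. A semi-classical analogue is proved in \cite{chh}, and on Sasakian manifolds all the coefficients are identified in \cite{ps}. Hsiao and Shabtai \cite{hsiao_shabtai} extended the result of \cite{hsiao_shen} from $\Pi$ to every $T_E$. The purpose of this paper is to give a simpler proof of their theorem.

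\subsection{Main result}

The statement involves two further objects. First, suppose that in local coordinates $E$ has total symbol $e\sim e_0+e_1+\cdots$ and $|dv_X|=\lambda\,|dx|$. Then
\begin{equation}\label{esub}
e_{\sub}=e_1+\frac i2\sum_j\big(\partial_{x_j}\partial_{\xi_j}e_0+\partial_{\xi_j}e_0\,\partial_{x_j}\log\lambda\big)
\end{equation}
is the usual subprincipal symbol of $|dv_X|^{1/2}E|dv_X|^{-1/2}$, a function on $T^*X\setminus0$.

Second, let $J$ be the complex structure of $\ker\omega_0$, extended by $J\mct=0$. The Tanaka--Webster connection splits each tangent space of $T^*X$ into a horizontal copy of $T_xX$ and a vertical copy of $T^*_xX$. In this splitting put $J_{T^*X}(v,\eta)=(Jv,-\eta\circ J)$. For a function $F$ on $T^*X\setminus0$ let
$$P(F)=-\tfrac12\Div(J_{T^*X}X_F),\qquad X_F=\sum_j\big(\partial_{x_j}F\,\partial_{\xi_j}-\partial_{\xi_j}F\,\partial_{x_j}\big),$$
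the divergence being that of the Liouville measure.

\begin{theorem}[{\cite[Theorem 1.3]{hsiao_shabtai}}]\label{main_thm}
Let $m\in\RR$, $E\in L^m_{\cl}(X)$ and $\mce_0(x)=e_0(x,-\omega_0(x))$. On a coordinate patch $D$, take any phase $\hat\phi\in C^\infty(D\times D)$ with the properties \eqref{phase} which is equivalent to $\phi$ in the sense of \cite{ms} and has $\mct_y^2\hat\phi(x,x)=0$ on $D$. Then there is $\hat b\in S^{n+m}_{\cl}$ such that
$$T_E(x,y)\equiv\int_0^\infty e^{it\hat\phi(x,y)}\hat b(x,y,t)\,dt\quad\text{on }D\times D$$
and, for all $x\in D$,
\begin{align*}
\hat b_0(x,x)&=\frac{\mce_0(x)}{2\pi^{n+1}},\qquad \mct_y\hat b_0(x,x)=0,\\
\hat b_1(x,x)&=\frac{\big(R\mce_0-\square_b\mce_0-im\mct\mce_0\big)(x)+\big(P(e_0)+2e_{\sub}\big)(x,-\omega_0(x))}{4\pi^{n+1}}.
\end{align*}
\end{theorem}

\subsection{The method and its relation to earlier work}

The proof in \cite{hsiao_shabtai} composes $\Pi$ with $E\Pi$ by complex stationary phase. It evaluates the second term in normal coordinates, using curvature identities from \cite{hsiao_shen}, and matches the outcome with a coordinate formula for $P$. We replace these computations by three observations.
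\begin{enumerate}
\item By Taylor's formula, an oscillatory integral with phase $\phi$ is the sum of one with a CR symbol and the divergence of a $(1,0)$ vector field. Modulo smooth kernels, $\Pi$ fixes the first and kills the second (Proposition \ref{proj}). This gives the expansion of $T_E$ and the term $\square_b\mce_0$.
\item Neither side of the formula changes if we add to $E$ an operator $G\bar Z$, with $\bar Z$ of type $(0,1)$, or its adjoint (Lemma \ref{P_lemma}). So $e_0$ may be taken to be a function times a power of the Reeb frequency, and then the term $P(e_0)$ vanishes.
\item If $W$ is a CR function with $W(p)=0$, then $\Pi$ kills $\overline W\,\Pi(\cdot,p)$. By the first observation, this is a linear equation for $a_1(p,p)$. It gives the term $R\mce_0$ (Sect.~\ref{szego_sect}).
\end{enumerate}
A reader who takes the theorem of \cite{hsiao_shen} as known may omit Sect.~\ref{szego_sect}.

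These ideas have predecessors. The first is a CR counterpart of the negligible amplitudes of Berman, Berndtsson and Sj\"ostrand \cite{bbs}. Reduction modulo the $\bar\partial_b$ system is standard in the theory of Toeplitz operators \cite{bdmg}. Characterizing a reproducing kernel by linear equations goes back to Kashiwara \cite{kashiwara}; see \cite{hkn} for the Szeg\H{o} kernel. Finally, we compare different phases by restricting to a Reeb orbit, as in the uniqueness lemmas of \cite{hsiao_shen,hsiao_shabtai}.

\section{Preliminaries}

\subsection{Notations and standard facts}

Symbols are always cut off near $t=0$. For a phase $\psi$ satisfying \eqref{phase} put
$$[c]_\psi=\int_0^\infty e^{it\psi(x,y)}c(x,y,t)\,dt,\qquad [c]=[c]_\phi.$$
This kernel is smooth off the diagonal, and integration by parts gives
\begin{equation}\label{parts}
[\psi c]_\psi\equiv[i\partial_tc]_\psi.
\end{equation}
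We fix a point $p\in X$ and set $\rho=(p,-\omega_0(p))$. A kernel is regarded as a smooth family of distributions in $x\in X$, with parameter $y$ near $p$; to this end symbols are cut off for $x$ away from $p$. Operators act in $x$ unless they carry the subscript $y$.

Besides Theorem \ref{bdms_thm}, we quote four facts from microlocal analysis.
\begin{itemize}
\item[(A)] The operator $\Pi$ is continuous on $C^\infty(X)$ and $\mathcal D'(X)$, and its kernel is smooth off the diagonal. There is an operator $N$, continuous on the same spaces, such that $\Id-\Pi-N\square_b$ is smoothing. See \cite[Part I, Theorem 1.2 and Sects.~6, 7]{hsiao}; the closed range hypothesis made there follows from embeddability \cite{kohn}.
\item[(B)] One has $E[a]\equiv[c]$ with $c\in S^{n+m}_{\cl}$, $c_0=e_0a_0$ and
$$c_1=e_0a_1+e_1a_0-i\sum_j\partial_{\xi_j}e_0\,\partial_{x_j}a_0-\frac i2a_0\sum_{j,k}\partial_{\xi_j}\partial_{\xi_k}e_0\,\partial_{x_j}\partial_{x_k}\phi.$$
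Here $e_0,e_1$ are extended almost analytically and evaluated at $(x,d_x\phi)$ \cite[(2.28)]{ms}.
\item[(C)] If $\hat\phi$ is equivalent to $\phi$ and $c\in S^\mu_{\cl}$, then near each point of the diagonal $[c]\equiv[\hat c]_{\hat\phi}$ for some $\hat c\in S^\mu_{\cl}$ \cite[Sect.~4]{ms}.
\item[(D)] Taking adjoints conjugates the principal and subprincipal symbols. The subprincipal symbol of $GE$ is $g_{\sub}e_0+g_0e_{\sub}+\frac1{2i}\{g_0,e_0\}$, where $\{F,\cdot\}=-X_F$ \cite[Ch.~XVIII]{hormander}.
\end{itemize}

\subsection{Two invariants of an oscillatory integral}

\begin{lemma}\label{inv}
Let $K\equiv[c]_\psi$, where $\psi$ satisfies \eqref{phase} and $c\in S^\mu_{\cl}$. The numbers
$$\sigma_0(K)=c_0(p,p),\qquad \sigma_1(K)=\Big(c_1+i\mu\mct c_0-\frac i2\mu(\mu+1)\,c_0\,\mct^2\psi\Big)(p,p)$$
depend only on $\mu$ and on $K(\cdot,p)$ modulo smooth functions.
\end{lemma}

\begin{proof}
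Let $\gamma(s)$ be the integral curve of $\mct$ with $\gamma(0)=p$. Then $\psi(\gamma(s),p)=sg(s)$, with $g(0)=1$ and $g'(0)=\frac12\mct^2\psi(p,p)$. In particular $K(\cdot,p)$ can be restricted to $\gamma$, by restricting the integrand. For small $s$ and any $\nu\in\RR$,
$$\int_1^\infty e^{itsg}t^\nu dt\equiv g^{-\nu-1}\int_1^\infty e^{its}t^\nu dt.$$
Indeed, put $z=s+i\varepsilon/g$. Both $z$ and $gz$ lie in the upper half-plane, so Cauchy's theorem gives $\int_1^\infty e^{itgz}t^\nu dt=g^{-\nu-1}\big(\int_g^1+\int_1^\infty\big)e^{itz}t^\nu dt$, and we let $\varepsilon\to0^+$.

Hence $K(\gamma(s),p)$ has a representation with phase $s$ and symbol
$$\sum_r c_r(\gamma(s),p)\,g(s)^{r-\mu-1}t^{\mu-r}.$$
Expand this in powers of $s$ and replace $s$ by $i\partial_t$, as in \eqref{parts}. We obtain
$$K(\gamma(s),p)\equiv\int_0^\infty e^{its}\big(\sigma_0t^\mu+\sigma_1t^{\mu-1}+\cdots\big)dt,$$
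with a symbol independent of $s$. By Fourier inversion, the singularity at $s=0$ determines this symbol up to a rapidly decreasing function.
\end{proof}

\subsection{Pseudohermitian geometry and the phase function}

The Tanaka--Webster connection $\nabla$ preserves $T^{1,0}X$, $\mct$ and the Levi metric \cite{tanaka}. Choose an orthonormal frame $Z_1,\dots,Z_n$ of $T^{1,0}X$ near $p$ with $\nabla Z_j(p)=0$, and extend the $Z_j$ to global sections of $T^{1,0}X$. Near $p$ the torsion satisfies
\begin{equation}\label{torsion}
\Tor(Z_j,\bar Z_k)=2i\delta_{jk}\mct,\qquad \Tor(Z_j,Z_k)=0,\qquad \Tor(\mct,Z_j)\in T^{0,1}X.
\end{equation}
Repeated indices are summed. Write the curvature as $\mcr(Z_k,\bar Z_l)Z_j=R^q_{jk\bar l}Z_q$. Since $-d\omega_0(Z_j,\bar Z_k)=2i\delta_{jk}$, the scalar curvature is the real function $R=\frac12R^k_{jk\bar j}$.

Indices $j,\bar j,0$ after a comma denote covariant derivatives along $Z_j,\bar Z_j,\mct$, taken from left to right. For a tensor $S$ they are commuted by the Ricci identity
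\begin{equation}\label{ricci}
S_{,AB}-S_{,BA}=\nabla_{\Tor(A,B)}S-\mcr(A,B)S.
\end{equation}
If $V=V^jZ_j$, then $\Tor(V,\cdot)$ is traceless, so $\Div V=V^j_{,j}$. Consequently $\Div Z_j(p)=0$ and $\square_bf=-f_{,\bar jj}$.

Put
$$w=\phi(\cdot,p),\qquad \kappa=\mct^2w(p).$$
Identities involving $w$ are meant as identities of Taylor series at $p$. We write $f\simeq g$ if $Y_1\cdots Y_r(f-g)(p)=0$ for all $r\ge0$ and all $(1,0)$ vector fields $Y_1,\dots,Y_r$. Such a relation may be multiplied by a smooth function. It may also be differentiated along $Z_j$, covariantly in the case of tensors, because $\nabla$ preserves types.

\begin{lemma}\label{w_lemma}
\textup{(i)} We have
$$w_{,j\bar k}=2i\delta_{jk}w_{,0},\qquad w_{,j0}=w_{,0j},\qquad w\simeq0,\qquad w_{,0}\simeq1,\qquad w_{,0\bar j}\simeq0.$$
In particular, for every $(1,0)$ vector field $V$,
\begin{equation}\label{Vw}
(Vw)_{,\bar j}=V^l_{,\bar j}w_{,l}+2iV^jw_{,0}\simeq2iV^j.
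\end{equation}
\textup{(ii)} Near $(p,p)$, $|x-y|^2\le C|\phi(x,y)|$. If all $c_r$ are flat, then $[c]$ is smooth.
\end{lemma}

\begin{proof}
(i) The two equalities follow from $w_{,\bar j}=0$, \eqref{torsion} and \eqref{ricci}. Suppose that $F(x,x)=0$ for all $x$ and that $\partial_{b,y}F$ is flat. For $Y$ of type $(1,0)$, the function $Y_xF$ has the same two properties, since $(Y_x+Y_y)F$ vanishes on the diagonal. By induction $F(\cdot,p)\simeq0$. We apply this to $\phi$ and $\mct\phi-1$. Lastly, $w_{,0\bar j}=\Tor(\mct,\bar Z_j)w$ is a $(1,0)$ derivative of $w$.

(ii) By (i), the Hessian of $\im w$ at its critical point $p$ takes the value $2|Z|^2$ on $Z+\bar Z$, for $Z\in T^{1,0}_pX$. It is thus positive definite on $\ker d\re w(p)$. So $\im\phi+C(\re\phi)^2$ has positive definite Hessian in $x$ for large $C$, which gives the inequality. A flat function is therefore divisible by every power of $\phi$, and \eqref{parts} gives the last claim.
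\end{proof}

\subsection{The operator $P$ on $T^*X$}

We use the fiber coordinates $\tau=\xi(\mct)$ and $\zeta_j=\xi(Z_j)$, in which $-\omega_0$ is given by $\tau=1$, $\zeta=0$. Vector fields on $X$ act on functions on $T^*X$ with $\tau,\zeta$ held fixed. Set
$$Q(E)=\big(P(e_0)+2e_{\sub}\big)(\rho).$$

\begin{lemma}\label{P_lemma}
At $\rho$,
\begin{equation}\label{P_formula}
P(F)=iZ_jF_{\zeta_j}-i\bar Z_jF_{\bar\zeta_j}+2F_{\zeta_j\bar\zeta_j}.
\end{equation}
If $A=G\circ(-i\bar Z_j)$ with $G\in L^{m-1}_{\cl}(X)$, then $Q(A)=Q(A^*)=0$.
\end{lemma}

\begin{proof}
At $p$ the Lie brackets of the frame are given by $-\Tor$. As $\{\xi(Y),\xi(Y')\}=\xi([Y,Y'])$, on the fiber over $p$ we get
\begin{equation}\label{bracket}
\{F,\zeta_j\}=-Z_jF+2i\tau F_{\bar\zeta_j}+\ell_jF_\tau,
\end{equation}
where $\ell_j$ is a linear combination of $\bar\zeta_1,\dots,\bar\zeta_n$.

Both sides of \eqref{P_formula} are real operators, so let $F$ be real. The vector field $Y=-J_{T^*X}X_F$ projects to $iF_{\zeta_j}Z_j-iF_{\bar\zeta_j}\bar Z_j$. Over $p$, horizontal vectors annihilate $\tau$ and $\zeta$, so there $Y\tau=0$ and $Y\zeta_j=-i\{F,\zeta_j\}$. The Liouville measure is a constant multiple of $dv_X$ times Lebesgue measure in $(\tau,\zeta)$, and $\Div Z_j(p)=0$. Hence, over $p$,
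$$P(F)=\tfrac12\Div Y=\re\big(iZ_jF_{\zeta_j}-i\partial_{\zeta_j}\{F,\zeta_j\}\big).$$
Inserting \eqref{bracket} gives \eqref{P_formula}.

Let $g$ be the principal symbol of $G$. The operator $-i\bar Z_j$ has principal symbol $\bar\zeta_j$ and subprincipal symbol $\frac i2\Div\bar Z_j$, both zero at $\rho$. By (D), \eqref{P_formula} and the conjugate of \eqref{bracket},
$$Q(A)=P(g\bar\zeta_j)-i\{g,\bar\zeta_j\}=(-i\bar Z_jg+2g_{\zeta_j})-i(-\bar Z_jg-2ig_{\zeta_j})=0.$$
Finally $Q(A^*)=\overline{Q(A)}$.
\end{proof}

\section{The kernel of a Toeplitz operator}

\subsection{Projecting an oscillatory integral}

Call $h(x,y)$ \textit{formally CR} if $\bar\partial_{b,x}h$ is flat. Since $X$ is embeddable, there are CR functions $z_0,\dots,z_n\in C^\infty(X)$ which vanish at $p$ and whose differentials at $p$ are dual to $\mct,Z_1,\dots,Z_n$.

\begin{lemma}\label{division}
Near $(p,p)$, every smooth $f(x,y)$ can be written as $f=h+V\phi$, where $h$ is formally CR and $V=V^j(x,y)Z_j$ has smooth coefficients.
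\end{lemma}

\begin{proof}
Consider the $2n+1$ functions
$$\phi,\qquad z_j(x)-z_j(y),\qquad Z_j\phi\qquad(1\le j\le n).$$
They vanish on the diagonal. Their $x$-differentials are linearly independent near $(p,p)$, because $\bar Z_kZ_j\phi(p,p)=2i\delta_{jk}$. So the Taylor series of $f$ at $x=y$ is a power series in these functions, with coefficients smooth in $y$. By Borel's lemma, the monomials that contain some $Z_j\phi$ add up to the Taylor series of a function $V\phi$. The remaining monomials are formally CR, and hence so is $f-V\phi$.
\end{proof}

The next proposition is the main step. For a special phase and special symbols, the formula in it is obtained by stationary phase in \cite[Sect.~3.2]{hsiao_shabtai}.

\begin{proposition}\label{proj}
If $K\equiv[c]$ with $c\in S^\mu_{\cl}$, then $\Pi K\equiv[b]$, where $b\in S^\mu_{\cl}$ has formally CR coefficients and $b_0=c_0$ on the diagonal. Moreover,
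$$\sigma_1(\Pi K)=\sigma_1(K)-\tfrac12\square_bc_0(p,p).$$
\end{proposition}

\begin{proof}
If $V$ is a symbol with values in $(1,0)$ vector fields, then $\Div[V]$ is orthogonal to all smooth CR functions. Thus
\begin{equation}\label{negligible}
\Pi\,[\,itV\phi+\Div V\,]=\Pi\Div[V]=0.
\end{equation}
Starting from $V_{-1}=0$, use Lemma \ref{division} to write successively
$$c_r-\Div V_{r-1}=b_r+iV_r\phi,\qquad r=0,1,\dots,$$
with $b_r$ formally CR. For $b\sim\sum b_rt^{\mu-r}$ and $V\sim\sum V_rt^{\mu-r-1}$ this says that $K\equiv[b]+\Div[V]$. By Lemma \ref{w_lemma}(ii), $\bar\partial_b[b]$ is smooth, so $\Pi[b]\equiv[b]$ by (A). Therefore $\Pi K\equiv[b]$.

Each $V_r\phi$ vanishes on the diagonal, and $\mct(V_0\phi)(p,p)=0$ by Lemma \ref{w_lemma}(i). Hence $b_0=c_0$ on the diagonal, and $\sigma_1(K)-\sigma_1(\Pi K)=\Div V_0(p,p)$. For $y=p$, \eqref{Vw} gives $(c_0)_{,\bar j}\simeq-2V_0^j$. So $\square_bc_0=2\Div V_0$ at $(p,p)$.
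\end{proof}

\begin{corollary}[cf.\ \cite{hsiao_shen}]\label{a_cor}
Near $(p,p)$, the symbol $a$ in Theorem \ref{bdms_thm} may be chosen so that $a_0$ is formally CR and $d_xa_0(p,p)=0$.
\end{corollary}

\begin{proof}
Proposition \ref{proj} with $K=\Pi$ makes $a_0$ formally CR. By \eqref{parts} we may subtract a constant multiple of $\phi t^n-int^{n-1}$ from $a$, and so arrange $\mct a_0(p,p)=0$. Next, $0=Z_{j,y}\Pi(x,y)\equiv[Z_{j,y}a]$, so $Z_{j,y}a_0(p,p)=0$ by Lemma \ref{inv}. As $a_0$ is constant on the diagonal, $Z_{j,x}a_0(p,p)=0$ too.
\end{proof}

We fix such an $a$ from now on. The following statement is equivalent to the theorem of \cite{hsiao_shen}, by Lemma \ref{inv}. We derive it from Proposition \ref{proj} in Sect.~\ref{szego_sect}.

\begin{proposition}\label{szego}
We have $\sigma_1(\Pi)=a_1(p,p)-\frac i2n(n+1)\kappa\alpha=\frac\alpha2R(p)$.
\end{proposition}

\subsection{Proof of the main result}

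\begin{proof}[Proof of Theorem \ref{main_thm}]
Put $\mu=n+m$ and $f=\mce_0$. By (B) and Proposition \ref{proj}, $T_E\equiv[b]$ with $b\in S^\mu_{\cl}$ and $\sigma_0(T_E)=\alpha f(p)$. We claim that
\begin{equation}\label{claim}
\sigma_1(T_E)=\frac\alpha2\big(Rf-\square_bf-im\mct f+Q(E)\big)+i\mu\alpha\mct f\quad\text{at }p.
\end{equation}

\textit{Reduction.} An operator $A$ as in Lemma \ref{P_lemma} satisfies $A\Pi=0$ and $\Pi A^*=0$. Subtracting $A$ or $A^*$ from $E$ therefore changes none of $T_E$, $f$ and $Q(E)$. By Taylor's formula, in a conic neighborhood of $\rho$,
$$e_0=f\tau^m+g_j\bar\zeta_j+\bar h_j\zeta_j$$
with $g_j,h_j$ homogeneous of degree $m-1$. So in proving \eqref{claim} we may assume that $e_0=f\tau^m$ near $\rho$.

\textit{The reduced case.} Now $P(e_0)(\rho)=0$ by \eqref{P_formula}. Take coordinates with $\mct=\partial_{x_1}$, so that $\tau=\xi_1$. The Reeb flow preserves $dv_X$, so $\partial_{x_1}\lambda=0$, and \eqref{esub} gives
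$$Q(E)=2e_1(\rho)+im\mct f(p).$$
By (B), $E\Pi\equiv[c]$ with $c_0=f(\mct\phi)^ma_0$. Lemma \ref{w_lemma}(i) and Corollary \ref{a_cor} show that $Z_j$, $\bar Z_j$ and $\square_b$ annihilate $(\mct\phi)^ma_0$ at $(p,p)$. Hence, at this point,
\begin{gather*}
\square_bc_0=\alpha\square_bf,\qquad \mct c_0=\alpha(\mct f+m\kappa f),\\
c_1=fa_1+\alpha e_1(\rho)-\tfrac i2m(m-1)\kappa\alpha f.
\end{gather*}
Since $m(m-1)-2\mu m+\mu(\mu+1)=n(n+1)$, Proposition \ref{proj} yields
$$\sigma_1(T_E)=f\sigma_1(\Pi)+\alpha e_1(\rho)+i\mu\alpha\mct f-\frac\alpha2\square_bf.$$
By Proposition \ref{szego}, this is \eqref{claim}.

\textit{Passing to $\hat\phi$.} The point $p$ was arbitrary. By (C) and a partition of unity, $T_E\equiv[\hat b]_{\hat\phi}$ on $D\times D$ for some $\hat b\in S^\mu_{\cl}$. By \eqref{parts} we may add to $\hat b$ the symbol $\beta(x)(\hat\phi t^\mu-i\mu t^{\mu-1})$, where $\beta(x)=\mct_y\hat b_0(x,x)$. After this, $\mct_y\hat b_0(x,x)=0$ on $D$.

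Lemma \ref{inv} gives $\hat b_0(x,x)=\alpha f(x)$, and so $\mct_x\hat b_0(x,x)=\alpha\mct f(x)$. Differentiating $(\mct_x-\mct_y)\hat\phi(x,x)=2$ along the diagonal shows that $\mct_x^2\hat\phi=\mct_y^2\hat\phi=0$ there. By Lemma \ref{inv} again,
$$\sigma_1(T_E)=\hat b_1(p,p)+i\mu\alpha\mct f(p).$$
Comparison with \eqref{claim} gives the formula for $\hat b_1$.
\end{proof}

\section{The second coefficient of the Szeg\H{o} kernel}\label{szego_sect}

\begin{proof}[Proof of Proposition \ref{szego}]
\textit{Step 1: a division.} Expand $w$ at $p$ as a power series in $z_0,\dots,z_n$ and $Z_1w,\dots,Z_nw$. Since $\bar Z_kw=0$ and the matrix $(\bar Z_kZ_jw)$ is invertible, the last $n$ variables do not occur. Truncating the series gives a CR function $W\in C^\infty(X)$ with the same $4$-jet at $p$ as $w$. Put $u=\overline W$.

Expand $u$ in $w$, $z_j$, $Z_jw$ $(1\le j\le n)$, as in Lemma \ref{division}. Because $u\simeq w\simeq Z_jw\simeq0$, the part of the series involving only $z_1,\dots,z_n$ is $\simeq0$. It is therefore zero, as $Z_kz_j(p)=\delta_{jk}$. Thus
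\begin{equation}\label{u}
u=hw+Vw,
\end{equation}
where $V$ is a $(1,0)$ vector field and $\bar\partial_bh$ vanishes to infinite order at $p$. By Lemma \ref{w_lemma}(ii), a remainder vanishing to infinite order can be absorbed in $h$, so \eqref{u} holds exactly near $p$. From \eqref{Vw} and its derivatives,
\begin{equation}\label{du}
u_{,\bar j}\simeq2iV^j,\qquad u_{,\bar j\bar k}\simeq2i\big(V^k_{,\bar j}+V^j_{,\bar k}\big),\qquad u_{,\bar j0}\simeq2i\big(V^j_{,0}+V^jw_{,00}\big).
\end{equation}
Up to order four, the derivatives of $u$ at $p$ are the conjugates of those of $w$. In particular $M_{kj}=V^k_{,\bar j}(p)$ is antisymmetric, so replacing $V^k$ by $V^k-\frac1{2i}M_{kl}w_{,l}$ preserves \eqref{u} and makes $M=0$. Using \eqref{du}, and applying $\mct$ and $\mct^2$ to \eqref{u}, we have at $p$
\begin{equation}\label{first}
V=0,\qquad V^k_{,\bar j}=0,\qquad V^k_{,j}=-\delta_{jk},\qquad h=1,\qquad h_{,0}=\tfrac12(\bar\kappa-\kappa).
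\end{equation}

\textit{Step 2: an equation for $a_1$.} For every smooth CR function $F$,
$$(u\,\Pi(\cdot,p)\,|\,F)=(\Pi(\cdot,p)\,|\,WF)=\overline{W(p)F(p)}=0.$$
So $\Pi$ kills $u\,\Pi(\cdot,p)$. By \eqref{u}, \eqref{parts} and \eqref{negligible}, it follows that $(\Pi[c])(\cdot,p)$ is smooth, where
$$c=h\,\partial_ta+t^{-1}\Div(aV)\in S^{n-1}_{\cl}.$$
Hence $\sigma_1(\Pi[c])=0$. With $g=nh+\Div V$ we have $g(p)=0$ and
$$c_0=a_0g+Va_0,\qquad c_1=a_1(g-h)+Va_1.$$
Set $y=p$. By \eqref{first} and Corollary \ref{a_cor}, both $Va_0$ and $(Va_0)_{,\bar j}=V^l_{,\bar j}Z_la_0+2iV^j\mct a_0$ vanish to second order at $p$. Proposition \ref{proj} therefore gives
\begin{equation}\label{a1}
a_1(p,p)=\alpha\big(i(n-1)g_{,0}+\tfrac12g_{,\bar jj}\big)(p).
\end{equation}

\textit{Step 3: commuting derivatives.} By \eqref{ricci} and Lemma \ref{w_lemma}(i),
\begin{equation}\label{comm}
\begin{aligned}
w_{,jk\bar j}&=2i(n+1)w_{,0k}+R^l_{jk\bar j}w_{,l},\\
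V^k_{,k\bar j}&=V^k_{,\bar jk}+2iV^j_{,0}-R^k_{lk\bar j}V^l.
\end{aligned}
\end{equation}
From here on everything is evaluated at $p$. Since $w_{,0\bar j}\simeq0$, \eqref{ricci} and the first line of \eqref{comm} give
$$w_{,j0\bar j}=w_{,0j\bar j}=2in\kappa,\qquad w_{,jk\bar j\bar k}=4iR-4n(n+1)\kappa.$$
The conjugates of these two numbers are $u_{,\bar j0j}$ and $u_{,\bar j\bar kjk}$. Also $V^j_{,j0}=V^j_{,0j}$ and $V^k_{,\bar jjk}=V^k_{,\bar jkj}$, because the correction terms in \eqref{ricci} involve only $V$ and the components $V^k_{,\bar l}$, which vanish. Differentiating the last two relations in \eqref{du}, we find
$$V^j_{,0j}=n(\kappa-\bar\kappa),\qquad V^k_{,\bar jkj}=-R+in(n+1)\bar\kappa.$$
By \eqref{first} and the second line of \eqref{comm},
\begin{align*}
g_{,0}&=nh_{,0}+V^j_{,0j}=\tfrac n2(\kappa-\bar\kappa),\\
g_{,\bar jj}&=V^k_{,\bar jkj}+2iV^j_{,0j}+2R=R+in(n+1)\bar\kappa+2in(\kappa-\bar\kappa).
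\end{align*}
Substituting in \eqref{a1} gives $a_1(p,p)=\frac\alpha2\big(R+in(n+1)\kappa\big)$, which is the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbs} R. Berman, B. Berndtsson and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008), 197--217.

\bibitem{bdmg} L. Boutet de Monvel and V. Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton Univ. Press, 1981.

\bibitem{bdms} L. Boutet de Monvel and J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque 34--35 (1976), 123--164.

\bibitem{chh} C.-C. Chang, H. Herrmann and C.-Y. Hsiao, \emph{On the second coefficient in the semi-classical expansion of Toeplitz operators}, arXiv:2412.11697.

\bibitem{hkn} K. Hirachi, G. Komatsu and N. Nakazawa, \emph{Two methods of determining local invariants in the Szeg\H{o} kernel}, in: Complex Geometry, Lect. Notes Pure Appl. Math. 143, Dekker, 1993, 77--96.

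\bibitem{hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{hsiao} C.-Y. Hsiao, \emph{Projections in several complex variables}, M\'em. Soc. Math. Fr. 123 (2010); numbering as in arXiv:0810.4083.

\bibitem{hsiao_shabtai} C.-Y. Hsiao and O. Shabtai, \emph{On the distribution kernels of Toeplitz operators on CR manifolds}, arXiv:2512.16506.

\bibitem{hsiao_shen} C.-Y. Hsiao and W.-C. Shen, \emph{On the second coefficient of the asymptotic expansion of Boutet de Monvel--Sj\"ostrand}, Bull. Inst. Math. Acad. Sin. (N.S.) 15 (2020), 329--365.

\bibitem{kashiwara} M. Kashiwara, \emph{Analyse micro-locale du noyau de Bergman}, S\'eminaire Goulaouic--Schwartz 1976--1977, Exp. 8.

\bibitem{kohn} J. J. Kohn, \emph{The range of the tangential Cauchy--Riemann operator}, Duke Math. J. 53 (1986), 525--545.

\bibitem{ms} A. Melin and J. Sj\"ostrand, \emph{Fourier integral operators with complex-valued phase functions}, Lecture Notes in Math. 459, Springer, 1975, 120--223.

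\bibitem{ps} M. Palmieri and W.-C. Shen, \emph{Toeplitz coefficients and the Lu--Tian correspondence on Sasakian manifolds}, arXiv:2611.21343.

\bibitem{tanaka} N. Tanaka, \emph{A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, Tokyo, 1975.

\end{thebibliography}

\end{document}
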